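\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\La}{\langle}
\newcommand{\Ra}{\rangle}
\newcommand{\fdot}{\,\cdot\,}

\begin{document}

\title[Separated bumps in product spaces]{The separated bump conjecture fails for the double Hilbert transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the multi-parameter form of the separated bump conjecture is false. For all $n\geq2$ and $1<p<\infty$ we construct weights on $\R^n$ that satisfy both separated Orlicz bump conditions over all rectangles, for Young functions in the natural $n$-parameter class, and for which the $n$-fold Hilbert transform is unbounded. For $p=2$, a joint $L(\log L)^\alpha$ bump is sufficient as soon as $\alpha>n$. Separated bumps are not sufficient for $\alpha<8/3$ if $n=2$, nor for $\alpha<2n-2$ if $n\geq3$. We prove that they are sufficient for $\alpha>2n-1$.
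\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

We study whether the two bumps in a two-weight bump condition can be separated when the operator has more than one parameter. A weight is a nonnegative locally integrable function that does not vanish almost everywhere. Given weights $w,\sigma$ and $1<p<\infty$, the inequality of interest is
\begin{equation}\label{two-weight}
\|T(f\sigma)\|_{L^p(w)}\leq C\|f\|_{L^p(\sigma)},
\end{equation}
for compactly supported $f$ such that $f$ and $f\sigma$ are bounded.

For $a\geq0$ put $\Phi_a(t):=t\log^a(e+t)$. Denote by $\La f\Ra_R$ the average of $f$ over $R$, and set
\[
\|f\|_{a,R}:=\inf\{\lambda>0:\ \La\Phi_a(|f|/\lambda)\Ra_R\leq1\}.
\]
In particular $\|f\|_{0,R}=\La|f|\Ra_R$. The \emph{joint} bump condition of order $\alpha>0$ is
\begin{equation}\label{joint}
\sup_R\|w\|_{\alpha(p-1),R}\,\|\sigma\|^{p-1}_{\alpha/(p-1),R}<\infty,
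\end{equation}
and the weaker \emph{separated} bump conditions of order $\alpha$ are
\begin{equation}\label{separated}
\sup_R\|w\|_{\alpha(p-1),R}\La\sigma\Ra_R^{p-1}<\infty,\qquad
\sup_R\La w\Ra_R\|\sigma\|^{p-1}_{\alpha/(p-1),R}<\infty.
\end{equation}

Suppose first that $T$ is a Calder\'on--Zygmund operator and that $R$ ranges over cubes. Then \eqref{joint} with $\alpha>1$ implies \eqref{two-weight}. More generally, one may use any Young functions whose complementary Orlicz maximal operators are bounded on $L^p$ and $L^{p'}$. This was conjectured by D.~Cruz-Uribe and C.~P\'erez \cite{CP}, and proved by A.~Lerner \cite{Le} and, for $p=2$, by F.~Nazarov, A.~Reznikov, S.~Treil and A.~Volberg \cite{NRTV}.

\subsection{The separated bump conjecture and its product form}
Cruz-Uribe, Reznikov and Volberg \cite{CRV} conjectured that the same Young functions still suffice after the bumps are separated. They proved this for logarithmic bumps; see also \cite{La,TV}.

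\begin{thm}[Cruz-Uribe, Reznikov, Volberg \cite{CRV}]\label{t: CRV}
Let $1<p<\infty$ and $\alpha>1$. If \eqref{separated} holds over all cubes, then \eqref{two-weight} holds for every Calder\'on--Zygmund operator $T$. Moreover, $C^p$ is at most a constant depending on $T,p,\alpha$ times the sum of the two suprema.
\end{thm}

S.~Kakaroumpas \cite{Ka} showed that the general conjecture cannot be reached through two-weight bounds for sparse square functions. His weights satisfy these bounds and make the Hilbert transform unbounded, but they violate a separated bump condition. A recent preprint of Y.~Zhou \cite{Zh} proves the conjecture for $p=2$, under mild regularity assumptions on the Young functions.

From now on $R$ ranges over all \emph{rectangles} in $\R^n$ with sides parallel to the axes, and $T$ is the $n$-fold Hilbert transform $\bH_n:=H\otimes\dots\otimes H$. L.~Liu and T.~Luque \cite{LL} proved that the Orlicz maximal operator over rectangles associated with a Young function $A$ is bounded on $L^p(\R^n)$ if and only if $\int^\infty\Phi_{n-1}(A(t))t^{-p-1}dt<\infty$. For the bumps in \eqref{separated} this means exactly $\alpha>n$. Thus the conjecture of \cite{CRV}, transcribed to rectangles and restricted to logarithmic bumps, is the following statement.

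\begin{conj}\label{conj}
Let $1<p<\infty$ and $\alpha>n$. If \eqref{separated} holds over all rectangles in $\R^n$, then \eqref{two-weight} holds for $T=\bH_n$.
\end{conj}

For tensor product weights this follows from Theorem \ref{t: CRV}. We are not aware of earlier work on general weights.

\subsection{Main results}
Conjecture \ref{conj} is false for every $n\geq2$ and every $p$.

\begin{thm}\label{t: main}
Let $n\geq2$ and $1<p<\infty$. Put $r:=\min(p,p')$ and
\[
\beta(n,p):=\max\Big(n+\Big\lfloor\frac n2\Big\rfloor\frac{r(r-1)}{r+1},\ r(n-1)\Big)>n.
\]
There exist locally bounded weights $w,\sigma$ on $\R^n$ that satisfy \eqref{separated} over all rectangles for every $\alpha<\beta(n,p)$, and for which \eqref{two-weight} fails for $T=\bH_n$.
\end{thm}

Note that $\beta(2,2)=8/3$, and $\beta(n,2)=2n-2$ for $n\geq3$.

\subsubsection{Sufficient bump conditions}
For $p=2$ we show that the failure is caused by the separation itself, and that Theorem \ref{t: main} is close to optimal. Put $[w,\sigma]_{a,b}:=\sup_R\|w\|_{a,R}\|\sigma\|_{b,R}$.

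\begin{thm}\label{t: positive}
For all $n\geq1$ and $\tau>1$,
\begin{equation}\label{partial}
\|\bH_n(\fdot\sigma)\|^2_{L^2(\sigma)\to L^2(w)}\leq C(n,\tau)\big([w,\sigma]_{n\tau,(n-1)\tau}+[w,\sigma]_{(n-1)\tau,n\tau}\big).
\end{equation}
Moreover, the following hold for $p=2$ and $T=\bH_n$.

(a) The joint condition \eqref{joint} implies \eqref{two-weight} if $\alpha>n$, and does not if $\alpha<n$.

(b) The separated conditions \eqref{separated} imply \eqref{two-weight} if $\alpha>2n-1$.
\end{thm}

The critical orders for $p=2$ are therefore as follows.
\[
\begin{array}{c|c|c|c}
 & n=1 & n=2 & n\geq3\\ \hline
\text{joint} & 1 & 2 & n\\
\text{separated} & 1 & \text{in }[8/3,\,3] & \text{in }[2n-2,\,2n-1]
\end{array}
\]
We do not determine the exact critical order of the separated conditions for $n\geq2$.

\section{Overview of the paper}\label{s: overview}

We write $A\lesssim B$ if $A\leq CB$, where $C$ depends only on $n$, $p$ and the orders of the bumps. Put $[w,\sigma]_{A_p}:=\sup_R\La w\Ra_R\La\sigma\Ra_R^{p-1}$. By duality it will be enough to treat $1<p\leq2$, and we assume this until Section \ref{s: bumps}.

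\subsection{Reduction to bounded weights}
For weights bounded by $e^S$, a bump of order $\alpha$ costs at most a factor $S^\alpha$. So no Orlicz norms need to be computed in the constructions.

\begin{df}
An exponent $\beta$ is \emph{attained in dimension $n$} if for all sufficiently large $S$ there are weights $w,\sigma\leq e^S$, vanishing outside $[0,1)^n$, such that
\[
[w,\sigma]_{A_p}\lesssim1,\qquad\int|\bH_n\sigma|^pw\gtrsim S^\beta\int\sigma.
\]
\end{df}

\begin{prop}\label{p: attained}
(a) The exponent $1$ is attained in dimension $1$.

(b) The exponent $p+\frac2{p+1}=2+\frac{p(p-1)}{p+1}$ is attained in dimension $2$.

(c) The exponent $p(n-1)$ is attained in dimension $n\geq2$.
\end{prop}

Part (a) is classical. Take
\begin{equation}\label{one-dim}
\sigma:=e^S1_{[0,e^{-S})},\qquad w(x):=x^{p-1}1_{[2e^{-S},1)}(x).
\end{equation}
An interval $I$ with right endpoint $d$ that meets both supports has length at least $d/2$, so $(\sup_Iw)\La\sigma\Ra_I^{p-1}\leq2^{p-1}$. Also $H\sigma(x)\geq1/(\pi x)$ on the support of $w$, so $\int|H\sigma|^pw\gtrsim S$.

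Attained exponents add under tensor products. Hence Proposition \ref{p: attained} implies that $\beta(n,p)$ is attained in dimension $n$. We deduce Theorem \ref{t: main} from this in Subsection \ref{s: direct sum}.

\subsection{The example in the plane}
Part (b) is the core of the paper, and occupies Sections \ref{s: construction} and \ref{s: estimates}. Here is an informal description for $p=2$.

Let $\varphi$ be a probability density comparable to $1/(Gt)$ on $G$ consecutive dyadic scales. Then $H\varphi$ is about $G\varphi$ on most of the support of $\varphi$, and the $A_2$ characteristic of the pair $(\varphi^{-1}1_{\{\varphi>0\}},\varphi)$ is about $G$. Making a Hilbert transform large on the support of a weight, and iterating, is the mechanism of the Reguera--Thiele weights \cite{RT} used in \cite{Ka}. We iterate $M$ times in each variable, which gives an $M\times M$ array of pairs of generations $(i,j)$.

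The weight $w$ has one piece for each antidiagonal $i+j=m$. On this piece, the scales chosen in the second variable are those chosen in the first, in reverse order. As a result, all $m-1$ pairs on the antidiagonal contribute to $\bH_2\sigma$ with comparable size and the same sign.

To keep the $A_2$ condition, $\sigma$ must vanish on the rectangles beyond the antidiagonal that meet this piece. We arrange this by removing a proportion of about $1/G$ from the support of $\sigma$ for every pair $(i,j)$. The holes cost a factor $G$ in the $A_2$ characteristic, but they do so at other scales than $\varphi$, so the two costs do not multiply. The weights have height $\exp O(MG+M^2/G)$, and the norm of $\bH_2$ is at least about $M^{3/2}G$. Taking $M=G^2$ gives the exponent $8/3$.

\subsection{The remaining arguments}
Part (c) is proved in Section \ref{s: nets}, with two cosets of a polynomial net of the type introduced by H.~Faure \cite{Fa}. Mutually separated point sets in the plane were used earlier to disprove sparse bounds, by A.~Barron, J.~Conde-Alonso, Y.~Ou and G.~Rey \cite{BCOR} and by B.~Hu \cite{Hu}.

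Theorem \ref{t: positive} is proved in Subsection \ref{s: sufficient} by iterating an embedding theorem from \cite{NRTV}. Logarithmic bumps for two-parameter square function inequalities go back to J.~M.~Wilson \cite{Wi}.

\section{The construction}\label{s: construction}

\subsection{A model on tori}
Let $\T:=\R/\Z$, and let $\|u\|$ be the distance from $u$ to $\Z$. Let $\cH$ be the conjugate function operator on $\T$, with kernel $\cot\pi(t-t')$ and multiplier $-i\operatorname{sgn}$.

A \emph{cylinder} in $\T^N$ is a set $\{\theta_1\}\times\dots\times\{\theta_{k-1}\}\times I\times\T^{N-k}$, where $I$ is an arc, with its natural probability measure. We call the first $k-1$ variables \emph{fixed}, the $k$-th \emph{active}, and the others \emph{free}. A \emph{box} in $(\T^N)^n$ is a product of $n$ cylinders.

A multi-index $\mathbf k\in\{1,\dots,N\}^n$ specifies one active variable in each copy of $\T^N$. Let $E_{\mathbf k}$ be integration in all the corresponding free variables, and let $\cH_{\mathbf k}$ apply $\cH$ in each of the $n$ active variables. Set
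\begin{equation}\label{form}
B(F,h):=\sum_{\mathbf k}\int_{(\T^N)^n}(\cH_{\mathbf k}E_{\mathbf k}F)\,h.
\end{equation}
The next lemma is a weighted version of J.~Bourgain's transference argument \cite{Bo}. We prove it in the appendix.

\begin{lm}\label{l: transfer}
Let $w,\sigma,g\geq0$ be bounded functions on $(\T^N)^n$ that are locally constant outside a closed null set. Let $A,\Lambda>0$. Assume that $w,\sigma\leq e^S$, that $\La w\Ra_R\La\sigma\Ra_R^{p-1}\leq A$ for all boxes $R$, and that
\[
|B(\sigma,gw)|>\Lambda\Big(\int\sigma\Big)^{1/p}\Big(\int g^{p'}w\Big)^{1/p'}.
\]
Then there are weights $\tilde w,\tilde\sigma\leq e^S$, vanishing outside $[0,1)^n$, such that $[\tilde w,\tilde\sigma]_{A_p}\lesssim A$ and $\int|\bH_n\tilde\sigma|^p\tilde w\geq\Lambda^p\int\tilde\sigma$. The implied constant does not depend on $N$.
\end{lm}

\subsection{Building blocks}
Let $G$ be an integer, sufficiently large in terms of $p$. Set
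\[
M:=\lfloor G^p\rfloor,\qquad q:=G^{p-1}\geq4,\qquad D:=(1-2/q)^{-1}\leq2,\qquad\e:=G2^{-G}.
\]
Define the following probability densities on $\T$:
\[
\kappa(u):=D\,1_{\{\|u\|>1/q\}},\qquad\rho(u):=\tfrac q2\,1_{\{\|u\|<1/q\}},\qquad\chi:=4\cdot1_{[1/2,3/4)}.
\]
The functions $\kappa,\rho$ are even, and $\kappa\rho=0$. For $1\leq i\leq M$ and $\zeta\in\Xi:=\{G+1,\dots,2G\}$, put
\[
A_{i,\zeta}:=[D^{-i}2^{-\zeta},D^{-i}2^{1-\zeta}),\qquad v_{i,\zeta}:=\frac1{G|A_{i,\zeta}|}=\frac{D^i2^\zeta}G,
\]
\[
\varphi_i:=\sum_{\zeta\in\Xi}v_{i,\zeta}1_{A_{i,\zeta}},\qquad\psi_i:=\sum_{\zeta\in\Xi}v_{i,\zeta}^{1-p}1_{A_{i,\zeta}}.
\]
Each $\varphi_i$ is a probability density supported in $(0,1/4)$.

\begin{lm}\label{l: block}
(a) For every arc $I$ we have $\La\psi_i\Ra_I\La\varphi_i\Ra_I^{p-1}\lesssim q$ and $\La\chi\Ra_I\La\varphi_i\Ra_I^{p-1}\lesssim1$.

(b) Write $\La\cH\varphi_i\Ra_{A_{i,\zeta}}=c_{i,\zeta}v_{i,\zeta}$. Then $|c_{i,\zeta}|\lesssim G$ and $\frac1G\sum_{\zeta\in\Xi}c_{i,\zeta}\geq G/20$.
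\end{lm}

\begin{proof}
(a) An arc that meets the supports of $\chi$ and $\varphi_i$ has length at least $1/4$, which gives the second estimate. The first is clear for $|I|\geq1/2$, since $\psi_i\leq1$. Otherwise we may assume that $I\cap(0,1/4)$ is an interval, with endpoints $c<d$. On it, $\psi_i\leq(Gd)^{p-1}$. If $c\geq d/2$, then $\varphi_i\leq4/(Gd)$ on $I$. If $c<d/2$, then $\La\varphi_i\Ra_I\leq1/|I|\leq2/d$. In both cases the product is $\lesssim G^{p-1}=q$.

(b) We drop the index $i$. By antisymmetry of the kernel,
\[
c_\zeta=\sum_{\zeta'\neq\zeta}\frac1{|A_{\zeta'}|}\int_{A_\zeta}\int_{A_{\zeta'}}\cot\pi(t-t')\,dt'dt.
\]
We have $1/(4u)\leq\cot\pi u\leq1/u$ for $0<u\leq1/4$. If $\zeta'>\zeta$, then $A_{\zeta'}$ lies to the left of $A_\zeta$, and the corresponding term lies between $1/8$ and an absolute constant. By antisymmetry again, a term with $\zeta'<\zeta$ is $O(2^{\zeta'-\zeta})$. Therefore $(2G-\zeta)/8-C\leq c_\zeta\leq CG$. It remains to average over $\zeta$.
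\end{proof}

\subsection{The weights}
Let $n=2$ and $N:=M(M+1)$. The variables of each copy of $\T^N$ are divided into $M$ consecutive \emph{generations}. In their order, the variables of generation $i$ in the first copy and those of generation $j$ in the second copy are named
\[
t_i,\ a_{i,M},\ a_{i,M-1},\dots,\ a_{i,1}\qquad\text{and}\qquad t'_j,\ a'_{M,j},\ a'_{M-1,j},\dots,\ a'_{1,j}.
\]
The decreasing order within a generation is essential. We call $(a_{k,l},a'_{k,l})$ the \emph{pair} $(k,l)$, and put $u_{k,l}:=a_{k,l}-a'_{k,l}$. Define
\[
\sigma:=\prod_{i=1}^M\varphi_i(t_i)\prod_{j=1}^M\varphi_j(t'_j)\prod_{k,l=1}^M\kappa(u_{k,l}).
\]
For $3\leq m\leq M$ and $\xi=(\xi_1,\dots,\xi_m)\in\Xi^m$, define
\[
\nu_{m,\xi}:=\chi(t_m)\chi(t'_m)\prod_{i<m}\frac{1_{A_{i,\xi_i}}(t_i)}{|A_{i,\xi_i}|}\prod_{j<m}\frac{1_{A_{j,\xi_{m+1-j}}}(t'_j)}{|A_{j,\xi_{m+1-j}}|}\prod_{k,l=1}^M\lambda^m_{k,l}(u_{k,l}),
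\]
where
\[
\lambda^m_{k,l}:=\begin{cases}\kappa,&k+l<m-1,\\ \rho,&k+l=m-1,\\ 1,&k+l>m-1.\end{cases}
\]
The functions $\sigma$ and $\nu_{m,\xi}$ are probability densities. They are products over the same disjoint \emph{groups} of variables: the single variables $t_i$ and $t'_j$, and the pairs. The sets $\{\nu_{m,\xi}>0\}$ are pairwise disjoint, since $m$ is the first index with $t_m\in[1/2,3/4)$, and the earlier $t_i,t'_j$ then determine $\xi$.

Finally, put
\[
P_{m,\xi}:=D^{1+m(m-1)/2}\prod_{k=1}^m\frac{2^{\xi_k}}G,\qquad
w_m:=G^{-m}\sum_{\xi\in\Xi^m}P_{m,\xi}^{-p}\,\nu_{m,\xi},\qquad w:=q^{-2}\sum_{m=3}^Mw_m.
\]
For $i,j\geq1$ with $i+j\leq m$ we can write
\begin{equation}\label{P}
P_{m,\xi}=D^E\prod_{k\leq i}v_{k,\xi_k}\prod_{l\leq j}v_{l,\xi_{m+1-l}}\prod_{i<k\leq m-j}\frac{2^{\xi_k}}G,
\end{equation}
where $E=1+\frac{m(m-1)}2-\frac{i(i+1)}2-\frac{j(j+1)}2$. Thus
\begin{equation}\label{E}
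E=(i-1)(j-1)\ \text{ if }m=i+j,\qquad E\geq ij\ \text{ if }m>i+j.
\end{equation}
The last product in \eqref{P} has $m-i-j$ factors, each at least $1/\e$.

Both $\sigma$ and $w$ are at most $16(D^M2^{2G})^{2M}D^{M^2}q^M$. Since $\log D\leq4/q$, we get
\begin{equation}\label{height}
w,\sigma\leq\exp\big(C(MG+M^2/q)\big)\leq\exp(2CG^{p+1}).
\end{equation}

\section{Estimates for the weights}\label{s: estimates}

Suppose that an active variable has been chosen in each copy of $\T^N$. We say that the choice has \emph{type} $(i,j)$ if these variables belong to generations $i$ and $j$. A pair is \emph{visible} if neither of its variables is free. A visible pair $(k,l)$ has $k\leq i$ and $l\leq j$. If $k<i$ and $l<j$, then both variables of the pair $(k,l)$ are fixed. Consequently, for $m\geq3$,
\begin{equation}\label{barrier}
\begin{gathered}
\text{if $i,j\geq2$ and $i+j>m$, then some pair $(k,l)$}\\
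\text{with $k+l=m-1$ has both variables fixed.}
\end{gathered}
\end{equation}

\subsection{The $A_p$ condition}

\begin{prop}\label{p: Ap}
For every box $R$ we have $\La w\Ra_R\La\sigma\Ra_R^{p-1}\lesssim1$.
\end{prop}

\begin{proof}
Let $R$ have type $(i,j)$, and put $X_m:=\La w_m\Ra_R\La\sigma\Ra_R^{p-1}$. We must show that $\sum_mX_m\lesssim q^2$.

Averages over $R$ factor over the groups. The pair $(k,l)$ contributes to $X_m$ the factor
\[
Y_{k,l}:=\La\lambda^m_{k,l}(u_{k,l})\Ra_R\La\kappa(u_{k,l})\Ra_R^{p-1}.
\]
If the pair is not visible, then $Y_{k,l}=1$. If $k+l\neq m-1$, then $Y_{k,l}\leq D^p$. If $k+l=m-1$, then $Y_{k,l}\leq qD^p$, and $Y_{k,l}=0$ when both variables are fixed.

\textbf{Case 1: $m\geq i+j$.} The variables $t_1,\dots,t_i,t'_1,\dots,t'_j$ involve distinct coordinates of $\xi$, and the remaining $t_k,t'_l$ are free. We insert \eqref{P} and sum over each coordinate of $\xi$ separately, using
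\[
\frac1G\sum_{\zeta\in\Xi}v_{k,\zeta}^{-p}\frac{1_{A_{k,\zeta}}}{|A_{k,\zeta}|}=\psi_k,\qquad\frac1G\sum_{\zeta\in\Xi}(G2^{-\zeta})^p\leq\e.
\]
This gives
\[
X_m\leq\e^{m-i-j}D^{-pE}\prod_{k\leq i}\La\psi_k(t_k)\Ra_R\La\varphi_k(t_k)\Ra_R^{p-1}\prod_{l\leq j}\La\psi_l(t'_l)\Ra_R\La\varphi_l(t'_l)\Ra_R^{p-1}\prod_{k,l}Y_{k,l}.
\]
A fixed variable $t_k$ or $t'_l$ contributes at most $1$. An active one contributes $O(q)$, by Lemma \ref{l: block}. So only groups that contain an active variable can contribute a factor $q$, and there are at most two of those. If $V$ denotes the number of visible pairs, we obtain
\[
X_m\lesssim q^2\e^{m-i-j}D^{p(V-E)}.
\]

If $m>i+j$, then $V\leq ij\leq E$. Suppose that $m=i+j$ and $X_m\neq0$. No pair $(i,l)$ with $l\leq j-2$ is visible. Indeed, $a_{i,j-1}$ precedes $a_{i,l}$, so otherwise both variables of the pair $(i,j-1)$ would be fixed, and $Y_{i,j-1}=0$. Likewise, no pair $(k,j)$ with $k\leq i-2$ is visible. Hence $V\leq(i-1)(j-1)+3=E+3$. It follows that $\sum_{m\geq i+j}X_m\lesssim q^2$.

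\textbf{Case 2: $m<i+j$.} If $i,j\geq2$, then $X_m=0$ by \eqref{barrier}. By symmetry we may thus assume that $i=1$ and $j\geq m$. If $t'_m$ is fixed, then $X_m=0$, because $\chi\varphi_m=0$.

There remains at most one value of $m$, namely $m=j$ when $t'_j$ is active. We argue as in Case 1, using \eqref{P} with $(1,m-1)$ in place of $(i,j)$, so that $E=0$. The variable $t'_m$ contributes $\La\chi\Ra_R\La\varphi_m\Ra_R^{p-1}\lesssim1$. If $X_m\neq0$, then as above only the pairs $(1,m-1)$ and $(1,m-2)$ can be visible. Hence $X_m\lesssim q$.
\end{proof}

\subsection{The double Hilbert transform}
Let $g:=q^2P_{m,\xi}^{p-1}$ on $\{\nu_{m,\xi}>0\}$, and $g:=0$ where $w=0$. Then
\begin{equation}\label{g}
gw=\sum_{m=3}^MG^{-m}\sum_{\xi\in\Xi^m}\frac{\nu_{m,\xi}}{P_{m,\xi}},\qquad\int g^{p'}w=(M-2)q^{2(p'-1)}\leq MG^2.
\end{equation}

\begin{prop}\label{p: lower}
We have $B(\sigma,gw)\gtrsim M^2G^2$.
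\end{prop}

\begin{proof}
Fix $m$ and $\xi$. Consider a term $J:=\int(\cH_{\mathbf k}E_{\mathbf k}\sigma)\nu_{m,\xi}$ of type $(i,j)$. The function $E_{\mathbf k}\sigma$ is the product of $\varphi_k(t_k)$ for $k\leq i$, of $\varphi_l(t'_l)$ for $l\leq j$, and of $\kappa(u_{k,l})$ over the visible pairs. Thus $J$ is a product of integrals over the groups.

A fixed variable $t_k$ contributes $v_{k,\xi_k}$ if $k<m$, and $0$ if $k=m$. The same holds for $t'_l$, with $v_{l,\xi_{m+1-l}}$. A pair with both variables fixed contributes $\int\kappa\lambda^m_{k,l}$. This equals $D$, $0$ or $1$, according as $k+l$ is less than, equal to or greater than $m-1$. Any other group without an active variable contributes $1$. There are three possibilities for the active variables.

\textbf{Case 1: some pair $(k,l)$ contains exactly one active variable.} If its other variable is free, then $E_{\mathbf k}\sigma$ does not depend on the active one, so $J=0$. If its other variable is fixed, then the pair contributes $\int(\cH\kappa)\lambda^m_{k,l}$. This vanishes because $\kappa$ and $\lambda^m_{k,l}$ are even. So again $J=0$.

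\textbf{Case 2: the active variables form the pair $(i,j)$.} Applying $\cH$ in both variables turns $\kappa(u_{i,j})$ into $\kappa(u_{i,j})-1$, as one sees from the Fourier series. So the pair contributes $D-1$, $-1$ or $0$, according as $i+j$ is less than, equal to or greater than $m-1$. There are at most $ij$ visible pairs, and so \eqref{P} and \eqref{E} give $|J|\leq\e P_{m,\xi}$.

\textbf{Case 3: the active variables are $t_i$ and $t'_j$.} The visible pairs are now those with $k<i$ and $l<j$. If $i+j\leq m$, then
\[
J=c_{i,\xi_i}\,c_{j,\xi_{m+1-j}}\,D^{(i-1)(j-1)}\prod_{k\leq i}v_{k,\xi_k}\prod_{l\leq j}v_{l,\xi_{m+1-l}}.
\]
By \eqref{P} and \eqref{E}, we have $|J|\lesssim G^2\e P_{m,\xi}$ if $i+j<m$, while
\begin{equation}\label{main term}
J=c_{i,\xi_i}\,c_{j,\xi_{i+1}}\,P_{m,\xi}\qquad\text{if }i+j=m.
\end{equation}
If $i+j>m$, then $J=0$ unless $(i,j)$ is $(1,m)$ or $(m,1)$. This follows from \eqref{barrier} when $i,j\geq2$, and from $\chi\varphi_m=0$ otherwise. In the two exceptional cases $|J|\lesssim GP_{m,\xi}$, since $|\int(\cH\varphi_m)\chi|\lesssim1$.

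We now divide by $P_{m,\xi}$ and average over $\xi\in\Xi^m$. The coordinates $\xi_i,\xi_{i+1}$ are independent. So by Lemma \ref{l: block}, each of the $m-1$ terms \eqref{main term} contributes at least $G^2/400$. Therefore
\[
G^{-m}\sum_{\xi\in\Xi^m}\frac{B(\sigma,\nu_{m,\xi})}{P_{m,\xi}}\geq\frac{(m-1)G^2}{400}-C(M^2G^2\e+G).
\]
Since $M^2G^2\e\to0$ as $G\to\infty$, summing over $m$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p: attained} (b)]
Given a large $S$, choose $G$ comparable to $S^{1/(p+1)}$ so that \eqref{height} gives $w,\sigma\leq e^S$. By Propositions \ref{p: Ap} and \ref{p: lower} and by \eqref{g}, Lemma \ref{l: transfer} applies with $A\lesssim1$ and
\[
\Lambda^p\gtrsim\frac{(M^2G^2)^p}{(MG^2)^{p-1}}=M^{p+1}G^2\gtrsim G^{p^2+p+2}\gtrsim S^{p+\frac2{p+1}}.\qedhere
\]
\end{proof}

\section{A second construction, for many parameters}\label{s: nets}

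Here we prove Proposition \ref{p: attained} (c). Fix a prime $b>n$ and distinct elements $z_1,\dots,z_n$ of $\F:=\Z/b\Z$. Let $N$ be a large multiple of $b-1$. For $1\leq k\leq N$, define $\delta_k:\T=[0,1)\to\F$ by
\[
\delta_k(\theta):=\lfloor b\theta\rfloor\ \text{ if }(b-1)\mid k,\qquad\delta_k(\theta):=\lfloor2b\|\theta\|\rfloor\ \text{ otherwise.}
\]
Each $\delta_k$ takes every value on a set of measure $1/b$. The \emph{digits} of a point $(\theta_{s,k})\in(\T^N)^n$, where $1\leq s\leq n$ and $1\leq k\leq N$, are the numbers $\delta_k(\theta_{s,k})$.

For $U\in\F[z]$, let $U_{s,k}$ be the coefficient of $(z-z_s)^{k-1}$ in the expansion of $U$ at $z_s$. For $c\in\F$, consider the points whose digits are $(U_{s,k})$ for some polynomial
\[
U=cz^{N-1}+\text{lower order terms}.
\]
Let $\nu_c$ be the uniform probability density on this set. Then $\nu_c\leq b^{nN}$. Write $|\mathbf k|:=k_1+\dots+k_n$. We use two facts.
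\begin{itemize}
\item[(i)] If $l_1+\dots+l_n\leq N-1$, then the digits with $k\leq l_s$ are independent and uniformly distributed under $\nu_c$. This is the Chinese remainder theorem.
\item[(ii)] If $c\neq0$ and $|\mathbf k|-n\geq N$, then no value of the fixed variables occurs in both $\{\nu_0>0\}$ and $\{\nu_c>0\}$. Indeed, a polynomial of degree $N-1$ cannot have $N$ zeros, counted with multiplicity.
\end{itemize}

Let $c\neq0$. If $\La\nu_0\Ra_R\La\nu_c\Ra_R>0$ for a box $R$ with multi-index $\mathbf k$, then $|\mathbf k|-n\leq N-1$ by (ii). Applying (i) to the fixed variables gives $E_{\mathbf k}\nu_0,E_{\mathbf k}\nu_c\leq b^n$. Hence $\La\nu_c\Ra_R\La\nu_0\Ra_R^{p-1}\leq b^{np}$ for all boxes.

Next we compute $B(\nu_0,\nu_c)$. The term with index $\mathbf k$ vanishes if $|\mathbf k|<N$, by (i), and if $|\mathbf k|\geq N+n$, by (ii). It also vanishes if some $k_s$ is not a multiple of $b-1$, since both densities are then even in that variable. As $b-1\geq n$, the remaining indices satisfy $|\mathbf k|=N$ and $(b-1)\mid k_s$ for all $s$. Their number is comparable to $N^{n-1}$.

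Fix such an index. The coefficient of $z^{N-1}$ in $U$ is the sum of the residues of $U/\prod_s(z-z_s)^{k_s}$ at $z_1,\dots,z_n$. By Fermat's theorem, $\prod_{s'\neq s}(z_s-z_{s'})^{-k_{s'}}=1$. So this coefficient equals
\[
L:=U_{1,k_1}+\dots+U_{n,k_n}+(\text{a linear form in the fixed digits}).
\]
The fixed and active digits determine a unique polynomial of degree less than $N$. Thus, with $\omega:=e^{2\pi i/b}$,
\[
E_{\mathbf k}\nu_c=b\,1_{\{L=c\}}=\sum_{t\in\F}\omega^{t(L-c)}.
\]
The function $\eta_t(\theta):=\omega^{t\lfloor b\theta\rfloor}$ has spectrum in $t+b\Z$, so $\cH\eta_t$ is orthogonal to $\eta_{t'}$ for $t'\neq t$. Therefore the term with index $\mathbf k$ equals
\[
\Gamma(c):=\sum_{t\in\F}\omega^{tc}\mu_t^n,\qquad\mu_t:=\int_\T(\cH\eta_t)\overline{\eta_t},
\]
which depends on neither $\mathbf k$ nor $N$.

For $l\in1+b\Z$, the number $|\widehat{\eta_1}(l)|$ is a fixed positive multiple of $1/|l|$. Hence $\mu_1$ is a nonzero multiple of
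\[
\sum_{l\geq0}\big((1+lb)^{-2}-(b-1+lb)^{-2}\big)>0,
\]
and $\Gamma$ is not identically zero. Since $\mu_0=0$, we have $\sum_c\Gamma(c)=0$. So we can fix $c\neq0$ with $\Gamma(c)\neq0$, and then $|B(\nu_0,\nu_c)|\gtrsim N^{n-1}$.

It remains to apply Lemma \ref{l: transfer} with $\sigma=\nu_0$, $w=\nu_c$, $g=1$, and with $N$ comparable to $S$ and such that $b^{nN}\leq e^S$. \qed

\section{Bump conditions}\label{s: bumps}

\subsection{Logarithmic Orlicz norms}
Denote by $\|\fdot\|_a$ the Luxemburg norm for $\Phi_a$ on a probability space. The following facts are standard.

\begin{lm}\label{l: Orlicz}
Let $f\geq0$ and $a,b\geq0$.

(a) If $f\leq e^S$ with $S\geq1$, and $c>0$, then $\|f\|_a\leq C(a,c)S^a\int f+e^{-cS}$.

(b) If $0\leq\theta\leq1$, then $\|f\|_{\theta a}\lesssim\|f\|_a^\theta\|f\|_0^{1-\theta}$.

(c) If $f$ is defined on a product of two probability spaces and $F(y):=\|f(\fdot,y)\|_a$, then $\|F\|_b\lesssim\|f\|_{a+b}$.
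\end{lm}

\begin{proof}
Directly from the definition,
\begin{equation}\label{Amemiya}
\|f\|_a\leq\lambda+\int f\log^a(e+f/\lambda),\qquad\lambda>0.
\end{equation}
Taking $\lambda=e^{-cS}$ gives (a).

Now let $\lambda=\int f>0$ and $\mu=\|f\|_a\geq\lambda$. We have $\log(e+f/\lambda)\leq\log(e+f/\mu)+\log(\mu/\lambda)$ and $\lambda\log^a(\mu/\lambda)\lesssim\mu$. Together with \eqref{Amemiya}, this shows that $\|f\|_a$ is comparable to $\int f\log^a(e+f/\lambda)$. So (b) follows from H\"older's inequality.

For (c), assume that $\|f\|_{a+b}=1$. By \eqref{Amemiya} with $\lambda=1$ and Jensen's inequality,
\[
\Phi_b(F(y))\lesssim1+\int\Phi_b(\Phi_a(f(x,y)))\,dx\lesssim1+\int\Phi_{a+b}(f(x,y))\,dx.
\]
Now integrate in $y$.
\end{proof}

\subsection{Proof of Theorem \ref{t: main}}\label{s: direct sum}
The conditions \eqref{separated}, the number $\beta:=\beta(n,p)$ and the validity of \eqref{two-weight} for $\bH_n$ are all unchanged when $(w,\sigma,p)$ is replaced by $(\sigma,w,p')$. So we assume that $p\leq2$. We use a direct sum, as in \cite{RS,Ka}.

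We saw in Section \ref{s: overview} that $\beta$ is attained in dimension $n$. For large integers $k$, let $w^{(k)},\sigma^{(k)}$ be the corresponding weights for $S=k$, translated to the cube $Q_k:=(e^{k^2},\dots,e^{k^2})+[0,1)^n$. Define
\[
\sigma:=\sum_k\sigma^{(k)},\qquad w:=\sum_k\frac{\log k}{k^\beta}\,w^{(k)}.
\]
Then $\int|\bH_n(1_{Q_k}\sigma)|^pw\gtrsim(\log k)\int_{Q_k}\sigma$, so \eqref{two-weight} fails.

Let $\alpha<\beta$. Let $R$ be a rectangle that meets at least one of the cubes, and let $Q_k$ be the last one that it meets. On $R$ we have $w,\sigma\leq e^k$. By Lemma \ref{l: Orlicz} (a) with $c=p'$, and since $p-1\leq1$, both products in \eqref{separated} are
\[
\lesssim1+k^\alpha\La w\Ra_R\La\sigma\Ra_R^{p-1}.
\]
If $R$ meets no other cube, the last term is $\lesssim k^{\alpha-\beta}\log k\lesssim1$. Otherwise $|R|\gtrsim e^{k^2}$, so both averages are $\lesssim e^{k-k^2}$, and the last term is again bounded. \qed

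\subsection{Proof of Theorem \ref{t: positive}}\label{s: sufficient}
Let $h_I$ be the $L^2$-normalized Haar function of an interval $I$, and let $I_\pm$ be the halves of $I$. We need two known results.

The first is the differential embedding theorem of Nazarov, Reznikov, Treil and Volberg \cite{NRTV}. For $\tau>1$, every dyadic grid $\mathcal D$ on $\R$ and every bounded weight $u$, it gives
\begin{equation}\label{embedding}
\sum_{I\in\mathcal D}\frac{|\int fuh_I|^2}{\|u\|_{\tau,I}}\leq C(\tau)\int|f|^2u,
\end{equation}
with the convention $0/0=0$.

The second is the theorem of S.~Petermichl \cite{Pe}; see also \cite{Hy}. In the weak operator topology of $L^2(\R)$, the Hilbert transform is a constant multiple of an average, over translated and dilated dyadic grids $\mathcal D$, of the shifts $\mathbb S_{\mathcal D}:h_I\mapsto h_{I_+}-h_{I_-}$.

We prove \eqref{partial} by induction on $n$. The case $n=1$ is Theorem \ref{t: CRV}. Let $n\geq2$, and let $K$ be the sum in parentheses in \eqref{partial}. By truncation and Fatou's lemma, we may assume that $w,\sigma$ are bounded and compactly supported.

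For an interval $I$ and $y\in\R^{n-1}$, put
\[
w_I(y):=\|w(\fdot,y)\|_{\tau,I},\qquad\sigma_I(y):=\|\sigma(\fdot,y)\|_{\tau,I}.
\]
Lemma \ref{l: Orlicz} (c) gives $[w_I,\sigma_I]_{a,b}\lesssim[w,\sigma]_{a+\tau,b+\tau}$. By the induction hypothesis, $\bH_{n-1}(\fdot\sigma_I)$ maps $L^2(\sigma_I)$ into $L^2(w_I)$ with norm $\lesssim K^{1/2}$.

Let $f,g$ be bounded, and set
\[
F_I(y):=\int(f\sigma)(x,y)h_I(x)\,dx,\qquad G_I(y):=\int(gw)(x,y)h_I(x)\,dx.
\]
The function $F_I$ is a bounded multiple of $\sigma_I$. Also $w_{I_\pm}\leq2w_I$, by convexity of $\Phi_\tau$. Hence
\begin{align*}
\Big|\int(\mathbb S_{\mathcal D}\otimes\bH_{n-1})(f\sigma)\,gw\Big|
&\leq\sum_{I\in\mathcal D}\sum_\pm\Big|\int(\bH_{n-1}F_I)\,G_{I_\pm}\Big|\\
&\lesssim K^{1/2}\sum_{I\in\mathcal D}\sum_\pm\Big(\int\frac{|F_I|^2}{\sigma_I}\Big)^{1/2}\Big(\int\frac{|G_{I_\pm}|^2}{w_{I_\pm}}\Big)^{1/2}.
\end{align*}
By the Cauchy--Schwarz inequality and \eqref{embedding} for each fixed $y$, this is $\lesssim K^{1/2}\|f\|_{L^2(\sigma)}\|g\|_{L^2(w)}$. Averaging over $\mathcal D$ proves \eqref{partial}.

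For (b), take $\tau=\alpha/(2n-1)$ and $\theta=n/(2n-1)$. Lemma \ref{l: Orlicz} (b) gives
\[
[w,\sigma]_{n\tau,(n-1)\tau}\lesssim[w,\sigma]_{\alpha,0}^\theta[w,\sigma]_{0,\alpha}^{1-\theta},
\]
and the other term in \eqref{partial} is handled symmetrically.

The positive part of (a) is \eqref{partial} with $\tau=\alpha/n$. For the negative part, take the $n$-th tensor power of \eqref{one-dim}. It attains the exponent $n$, and it satisfies $w\leq1$ and $(\sup_Rw)\La\sigma\Ra_R\leq2^n$. Hence $[w,\sigma]_{\alpha,\alpha}\lesssim S^\alpha$, by Lemma \ref{l: Orlicz} (a). The direct sum of Subsection \ref{s: direct sum}, with $\beta=n$, then satisfies \eqref{joint} for all $\alpha<n$ and violates \eqref{two-weight}. \qed

\begin{rem}
For $p=2$, the weights of Theorem \ref{t: main} also satisfy two-weight bounds, in both directions, for sparse square functions over rectangles. Indeed, let $\mathcal S$ be a family of rectangles having disjoint subsets $E_R\subset R$ with $|E_R|\gtrsim|R|$. Fix $n<\alpha<\beta(n,2)$. Let $M_A$ be the Orlicz maximal operator over rectangles, with $A(t)$ comparable to $t^2\log^{-\alpha}(e+t)$. The generalized H\"older inequality and \cite{LL} give
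\[
\sum_{R\in\mathcal S}\La|f|\sigma\Ra_R^2\int_Rw\lesssim[w,\sigma]_{0,\alpha}\int\big(M_A(f\sigma^{1/2})\big)^2\lesssim[w,\sigma]_{0,\alpha}\int|f|^2\sigma.
\]
So in product spaces the phenomenon found in \cite{Ka} can occur together with both separated bump conditions.
\end{rem}

\section{Appendix}

\subsection{From tori to Euclidean space}
We prove Lemma \ref{l: transfer}. Multiply $w$ and $\sigma$ by a continuous function $0\leq\eta\leq1$ that vanishes near the exceptional null set. This preserves the upper bounds. If $\eta=1$ outside a set of sufficiently small measure, it also preserves the strict lower bound, since $B$ is continuous on $L^2\times L^2$. So we may assume that $\sigma$, $w$, $gw$ and $g^{p'}w$ are continuous.

For a large integer $K$, let $\gamma(x):=(Kx,K^2x,\dots,K^Nx)\in\T^N$. For a function $F$ on $(\T^N)^n$, put
\[
F_K(x_1,\dots,x_n):=F(\gamma(x_1),\dots,\gamma(x_n))\,1_{[0,1)^n}(x).
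\]
We claim that $\tilde w=w_K$ and $\tilde\sigma=\sigma_K$ have the required properties when $K$ is large.

\subsubsection{The lower bound}
By H\"older's inequality, it suffices to show that for continuous $F,h$, as $K\to\infty$,
\[
\int F_K\to\int F,\qquad\int(\bH_nF_K)h_K\to B(F,h).
\]
By uniform approximation and the tensor product structure, we may assume that $n=1$ and that $F,h$ are characters.

The character with frequency $(l_1,\dots,l_N)\neq0$ becomes $e_\lambda(x):=e^{2\pi i\lambda x}1_{[0,1)}(x)$, where $\lambda=\sum_kl_kK^k$. Here $|\lambda|\to\infty$, and eventually $\lambda$ has the sign $s$ of the last nonzero $l_k$. By Plancherel's theorem, $He_\lambda+ise_\lambda\to0$ in $L^2(\R)$. On the torus, the operator $\sum_k\cH_kE_k$ multiplies this character by the same number $-is$. This gives both limits when $F$ is not constant.

If $F=1$, then $B(F,h)=0$. In this case $\int(HF_K)h_K$ vanishes by antisymmetry if $h=1$, and tends to $0$ by the Riemann--Lebesgue lemma otherwise.

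\subsubsection{The $A_p$ condition}
It suffices to consider rectangles contained in $[0,1)^n$. Let $I$ be a side of such a rectangle. Suppose that $K^{-k-1}<|I|\leq K^{-k}$ for some $0\leq k\leq N$. Let $I^*$ be the union of the intervals of the grid $K^{-k-1}\Z$ that meet $I$, so that $|I^*|\leq3|I|$.

Let $x$ be uniformly distributed in $I^*$. The coordinates of $\gamma(x)$ with index less than $k$ vary by $O(1/K)$. If $k\geq1$, the $k$-th coordinate runs uniformly over an arc of length at most $1+2/K$, and varies by $1/K$ on each grid interval. On each grid interval, the later coordinates are within $1/K$ of independent random variables uniformly distributed in $\{0,1/K,\dots,(K-1)/K\}$, namely those given by the subsequent base-$K$ digits of $x$.

Thus $\gamma(x)$ can be coupled with a uniformly distributed point of some cylinder, so that the expected distance between them is $O_N(1/K)$. If $|I|\leq K^{-N-1}$, the same is trivially true with $I^*=I$.

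Applying this to every side, we obtain for each rectangle $R\subset[0,1)^n$ a box $R'$ such that
\[
\La F_K\Ra_R\leq3^n\big(\La F\Ra_{R'}+o(1)\big),\qquad F\in\{w,\sigma\}.
\]
By uniform continuity, the error tends to $0$ uniformly in $R$ as $K\to\infty$. Hence $[w_K,\sigma_K]_{A_p}\leq2\cdot3^{np}A$ for large $K$. \qed

\end{document}
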